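# A short proof of the fixed point theorem for coupled expanding maps on graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maquera, Pereira and Tanzi proved that the self-consistent transfer operator of weakly coupled expanding circle maps on a graphon has a unique absolutely continuous fixed point, and that this fixed point is locally exponentially stable. We give a short proof that quotes no theorem of dynamics. It uses one norm in which the transfer operators of all the fibre maps contract in a single step, whatever their distortion. The fixed point is then found by Picard iteration. The proof also gives explicit constants and global stability, and it needs no regularity of the graphon for existence, uniqueness or stability.

## 1. Introduction

### 1.1 Setting

Let $\mathbb T=\mathbb R/\mathbb Z$. Write $\|\cdot\|_1$ for the $L^1$ norm and $\|v\|_{C^k}=\sum_{j\le k}\|v^{(j)}\|_\infty$. The data are:

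- a map $f\in C^3(\mathbb T,\mathbb T)$ with $|f'|\ge\sigma>1$;
- a coupling function $h\in C^3(\mathbb T^2,\mathbb R)$ and a coupling strength $\alpha\in\mathbb R$;
- a Borel kernel $W:[0,1]^2\to\mathbb R$ with $\|W\|_{\infty,1}:=\operatorname{ess\,sup}_z\|W(z,\cdot)\|_1<\infty$.

A *state* is a Borel map $z\mapsto\varphi_z$ from $[0,1]$ to the probability densities in $L^1(\mathbb T)$. Up to null sets, states are the absolutely continuous probability measures on $[0,1]\times\mathbb T$ with Lebesgue first marginal. The *self-consistent transfer operator* $\mathcal F$ is defined by

$$
F_{\varphi,z}(x)=f(x)+\alpha\int_0^1\!\int_{\mathbb T}W(z,z')\,h(x,y)\,\varphi_{z'}(y)\,dy\,dz',
\qquad
(\mathcal F\varphi)_z=(F_{\varphi,z})_*\varphi_z .
$$

To state the theorem of [MPT] we recall its admissible sets. For $i=1,2$ let

$$|u|_{BV^i}=\sup\Big\{\int g^{(i)}u:\ g\in C^i(\mathbb T),\ \|g\|_\infty\le1\Big\}.$$

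This equals $\|u^{(i)}\|_1$ when $u\in C^i$. For $p\in(0,1]$ let

$$
\operatorname{var}_{p,BV^1}(\varphi)=\sup_{r>0}\,r^{-p}\int_0^1\operatorname*{ess\,sup}_{z,\bar z\in B(\omega,r)}|\varphi_z-\varphi_{\bar z}|_{BV^1}\,d\omega .
$$

Define $\operatorname{var}_{p,L^1}(W)$ in the same way, using $\|W(z,\cdot)-W(\bar z,\cdot)\|_1$. For $\mathbf M=(M_1,M_2,M)$, the set $\mathcal A_{\mathbf M}$ consists of the states with

$$
1+|\varphi_z|_{BV^i}\le M_i\quad(i=1,2,\ \text{a.e. }z),\qquad 1+\operatorname{var}_{p,BV^1}(\varphi)\le M .
$$

The summands $1$ are the $L^1$ norm of $\varphi_z$ and the weak norm of $\varphi$. The weak norm is $\int_0^1\sup\{\int g\varphi_z:\|g\|_\infty\le1,\ \operatorname{Lip}g\le1\}\,dz$.

**Theorem A** ([MPT, Theorem 3.2]). *Suppose that $W$ is bounded and $\operatorname{var}_{p,L^1}(W)<\infty$ for some $p\in(0,1]$. There are $\alpha_0>0$ and $\mathbf M$ such that the following hold for $|\alpha|<\alpha_0$.*

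*(i) $\mathcal F$ has a fixed point $\varphi^*$ in the weak-norm closure of $\mathcal A_{\mathbf M}$.*

*(ii) The fixed point is unique. Moreover, there are $\delta,K,c>0$ such that, if $\|\varphi_z-\varphi_z^*\|_{C^1}\le\delta$ for a.e. $z$, then $\|(\mathcal F^n\varphi)_z-\varphi^*_z\|_\infty\le Ke^{-cn}$ for a.e. $z$ and all $n$.*

As in [MPT], uniqueness is among absolutely continuous measures. It fails among all measures: for $\alpha=0$, put a Dirac mass at a fixed point of $f$ on every fibre.

### 1.2 Previous proofs

For all-to-all coupling, results of this kind go back to Keller [K]. They were developed by Bálint, Keller, Sélley and Tóth [BKST], Sélley and Tanzi [ST], Galatolo [G], and Castorrini, Galatolo and Tanzi [CGT]. These works rely on Lasota–Yorke inequalities and perturbation theory, or on Hilbert's projective metric.

The only proof of Theorem A that I know is the original one. It has three stages.

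1. Two Lasota–Yorke inequalities and a quoted memory-loss theorem show that an iterate of $\mathcal F$ preserves $\mathcal A_{\mathbf M}$.
2. A quoted compactness theorem and Schauder's theorem give a periodic point.
3. A quoted theorem on smoothness of invariant densities, contraction of Hilbert's metric, and a quoted perturbation bound in that metric show that the periodic point is fixed, unique and stable.

The recent paper [M] imports Theorem A. It keeps the hypothesis $\operatorname{var}_{p,L^1}(W)<\infty$ because the compactness stage requires it.

The closest short argument is due to Ekstroem, Tanzi and Tenaglia [ETT, Lemma 5.1], for finitely many heterogeneous maps. They obtain a one-step contraction in the norm $\|u'\|_1$. Their linear contraction factor is $1/s+D/s^2$, where $s$ is the minimal expansion and $D$ bounds the second and third derivatives. So expansion must dominate distortion, which already fails for $f(x)=2x+\frac1{10}\sin2\pi x$. One cannot simply replace $f$ by an iterate, because the coupling acts at every step.

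### 1.3 What is new

We give a one-step contraction proof that works for every expanding $f$. It replaces all three stages above by one inequality, (8) below, whose proof is elementary calculus.

Define the following constants, which depend only on $f$ and $\sigma$:

$$
\lambda=\frac2{\sigma+1},\qquad B=\max(\|f''\|_\infty,\|f'''\|_\infty)+\frac{\sigma-1}2,\qquad A=B+3B^2,
$$

$$
a=\frac{A+1}{1-\lambda}>1,\qquad \varepsilon=\frac{e^{-a}}a,\qquad \Lambda=8a^2e^a .
$$

Put $H=\sum_{j=0}^3\|\partial_x^jh\|_\infty$ and $\kappa=|\alpha|H\|W\|_{\infty,1}$.

After changing $W$ for a null set of $z$, we may assume that $\|W(z,\cdot)\|_1\le\|W\|_{\infty,1}$ for every $z$. Changing a state on a null set does not affect the maps $F_{\varphi,z}$. We can therefore use suprema in place of essential suprema.

**Theorem B.** *If $\kappa\le\varepsilon/(2\Lambda)$, then $\mathcal F$ has a fixed state $\varphi^*$ with the following properties.*

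*(a) For every state $\varphi$ with $\sup_z\|\varphi_z\|_{C^1}<\infty$,*

$$
\sup_z\|(\mathcal F^n\varphi)_z-\varphi^*_z\|_{C^1}\le4ae^a\,(1-\varepsilon/2)^n\,\sup_z\|\varphi_z-\varphi^*_z\|_{C^1}.
$$

*(b) For every state $\psi$ and every $z$, $\|(\mathcal F^n\psi)_z-\varphi_z^*\|_1\to0$. In particular, $\varphi^*$ is the only fixed state, up to null sets.*

*(c) For all $z,\bar z$,*

$$\|\varphi^*_z-\varphi^*_{\bar z}\|_{C^1}\le16a^4e^{3a}\,|\alpha|H\,\|W(z,\cdot)-W(\bar z,\cdot)\|_1 .$$

*(d) Every $\varphi_z^*$ is $C^2$, with $|(\varphi_z^*)'|\le a\varphi_z^*$ and $|(\varphi_z^*)''|\le4a^2\varphi_z^*$.*

Theorem B implies Theorem A (Section 4), and (d) is the smoothness statement of [MPT, Corollary 3.1]. Theorem B assumes neither that $W$ is bounded nor that it has finite variation.

The individual ingredients have precedents. Subtracting a constant from a log-Lipschitz density is the coupling method for expanding maps; see [KKM, BK]. Our norm is the *base norm* of a cone, the usual setting for abstract Doeblin–Dobrushin contraction [GQ]. The interpolation in Lemma 2 is the standard linear response identity. Splitting a difference into a change of density and a change of map is also standard [MPT, ETT]. The contribution here is to use the base norm to make the nonlinear problem a one-step contraction. No result of these papers is used below.

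## 2. Two lemmas on expanding maps

Consider the convex family of circle maps

$$\mathcal E=\{f+g:\ g\in C^3(\mathbb T,\mathbb R),\ \|g\|_{C^3}\le(\sigma-1)/2\}.$$

For $F\in\mathcal E$ put $q=1/F'$. Since $q'=-F''q^2$ and $(qq')'=-F'''q^3+3(F'')^2q^4$, we have

$$|q|\le\lambda<1,\qquad|q'|\le A,\qquad|(qq')'|\le A .$$

The constant $a$ was chosen so that $\lambda a+A=a-1$.

Push-forward by $F$ acts on densities by the transfer operator $L=L_F$:

$$Lu(x)=\sum_{F(y)=x}\frac{u(y)}{|F'(y)|},\qquad\int\chi\,Lu=\int(\chi\circ F)\,u .$$

It preserves integrals and satisfies $|Lu|\le L|u|$. Differentiating along the inverse branches of $F$ gives, for $u\in C^1$ and $u\in C^2$ respectively,

$$
(Lu)'=L(qu'+q'u),\qquad(Lu)''=L\big(q^2u''+3qq'u'+(qq')'u\big).\tag{1}
$$

### The norm

Let $\mathcal V$ be the convex cone $\{w\in C^1(\mathbb T):|w'|\le aw\}$. Its elements are nonnegative, and Gronwall's inequality gives $w(x)\le e^aw(y)$ for all $x,y$. Hence

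$$
e^{-a}\int w\ \le\ w\ \le\ e^a\int w\qquad(w\in\mathcal V).\tag{2}
$$

For $u\in C^1(\mathbb T)$ with $\int u=0$, define

$$
N(u)=\inf\Big\{\int w:\ w+u\in\mathcal V\ \text{ and }\ w-u\in\mathcal V\Big\}.
$$

This is homogeneous and subadditive because $\mathcal V$ is a convex cone. It is a norm equivalent to the $C^1$ norm:

$$
\|u\|_1\le N(u),\qquad\|u\|_{C^1}\le2ae^aN(u),\qquad N(u)\le2\|u'\|_\infty .\tag{3}
$$

Indeed, if $w\pm u\in\mathcal V$, then $w\in\mathcal V$, $|u|\le w$, and $2|u'|\le|w'+u'|+|w'-u'|\le2aw$. Together with (2), this gives the first two bounds. For the third, $u$ vanishes somewhere, so $\|u\|_\infty\le\|u'\|_\infty$. The constant $w=2\|u'\|_\infty$ is therefore admissible.

**Lemma 1 (changing the density).** *If $F\in\mathcal E$, $u\in C^1$ and $\int u=0$, then $N(L_Fu)\le(1-\varepsilon)N(u)$.*

*Proof.* Let $v\in\mathcal V$. By (1),

$$
|(Lv)'|\le(\lambda a+A)Lv=aLv-Lv .\tag{4}
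$$

Thus $Lv\in\mathcal V$, and (2) gives $Lv\ge e^{-a}\int v=a\varepsilon\int v$. Using this in the last term of (4) gives $|(Lv)'|\le a\big(Lv-\varepsilon\int v\big)$. In other words,

$$Lv-\varepsilon\int v\in\mathcal V .$$

Now suppose that $w\pm u\in\mathcal V$. Both functions have integral $\int w$, so

$$\Big(Lw-\varepsilon\int w\Big)\pm Lu\in\mathcal V .$$

The function in parentheses has integral $(1-\varepsilon)\int w$. Take the infimum over $w$. ∎

Changing the map costs one derivative, so we also use the set

$$
\mathcal K=\Big\{\rho\in\mathcal V\cap C^2:\ \int\rho=1,\ |\rho''|\le4a^2\rho\Big\},
$$

which contains the constant density $1$.

**Lemma 2 (changing the map).** *If $F,G\in\mathcal E$ and $\rho\in\mathcal K$, then $L_F\rho\in\mathcal K$ and*

$$N(L_F\rho-L_G\rho)\le\Lambda\|F-G\|_{C^2}.$$

*Proof.* Let $\|v\|_{C^2}\le1$ and $u=v\rho$. Since $a>1$, the Leibniz rule gives $|u|\le\rho$, $|u'|\le a\rho$ and $|u''|\le4a^2\rho$. By (1), for every map in $\mathcal E$,

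$$
|(L(v\rho))''|\le(4\lambda^2a^2+3Aa+A)L\rho\le4a(\lambda a+A)L\rho\le4a^2L\rho .\tag{5}
$$

Taking $v=1$ and using (4) shows that $L\rho\in\mathcal K$. In particular $L\rho\le e^a$ by (2). By homogeneity, (5) then gives

$$
\|(L(v\rho))''\|_\infty\le4a^2e^a\|v\|_{C^2}\qquad\text{for all }v\in C^2 .\tag{6}
$$

Now take $v=G-F$ and $F_s=F+sv\in\mathcal E$ for $0\le s\le1$. For every $\chi\in C^\infty(\mathbb T)$,

$$
\int\chi'\,(L_G\rho-L_F\rho)=\int_0^1\!\int(\chi''\circ F_s)\,v\rho\,dx\,ds=\int_0^1\!\int\chi\,\big(L_{F_s}(v\rho)\big)''\,dx\,ds .\tag{7}
$$

The left side equals $-\int\chi\,(L_G\rho-L_F\rho)'$. By (6), the right side has modulus at most $4a^2e^a\|v\|_{C^2}\|\chi\|_1$. Hence $\|(L_G\rho-L_F\rho)'\|_\infty\le4a^2e^a\|v\|_{C^2}$, and the last bound in (3) finishes the proof. ∎

Write $L_Fu-L_G\rho=L_F(u-\rho)+(L_F\rho-L_G\rho)$. The two lemmas give

$$
\boxed{\,N(L_Fu-L_G\rho)\le(1-\varepsilon)\,N(u-\rho)+\Lambda\|F-G\|_{C^2}\,}\tag{8}
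$$

for all $F,G\in\mathcal E$, all $\rho\in\mathcal K$ and all $C^1$ probability densities $u$. Only one of the two densities has to lie in $\mathcal K$. This is why the stability is global.

## 3. Proof of Theorem B

Differentiating under the integral sign gives $\|F_{\varphi,z}-f\|_{C^3}\le\kappa$ for every state $\varphi$. Since

$$\kappa\le\frac{\varepsilon}{2\Lambda}\le\frac1a\le1-\lambda\le\frac{\sigma-1}2,$$

all the maps $F_{\varphi,z}$ lie in $\mathcal E$. In the same way,

$$
\|F_{\varphi,z}-F_{\psi,z}\|_{C^2}\le|\alpha|H\int_0^1|W(z,z')|\,\|\varphi_{z'}-\psi_{z'}\|_1\,dz',\tag{9}
$$

$$
\|F_{\varphi,z}-F_{\varphi,\bar z}\|_{C^2}\le|\alpha|H\,\|W(z,\cdot)-W(\bar z,\cdot)\|_1 .\tag{10}
$$

The operator $\mathcal F$ maps states to states. Indeed, $z\mapsto\int\chi\,(\mathcal F\varphi)_z=\int(\chi\circ F_{\varphi,z})\,\varphi_z$ is Borel for every continuous $\chi$, and these functionals generate the Borel sets of the separable space $L^1(\mathbb T)$.

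**Existence and (a).** Let $S$ be the set of states with $\sup_z\|\varphi_z\|_{C^1}<\infty$. By (3), $S$ is complete for the metric

$$d(\varphi,\psi)=\sup_zN(\varphi_z-\psi_z).$$

Let $\rho^0\equiv1$ and $\rho^n=\mathcal F^n\rho^0$. By Lemma 2, $\rho_z^n\in\mathcal K$ for all $n$ and $z$, so $\rho^n\in S$.

Put $\gamma=1-\varepsilon/2$. For $\varphi\in S$, inequalities (8) and (9), together with $\|\cdot\|_1\le N$, give

$$
d(\mathcal F\varphi,\rho^{n+1})\le(1-\varepsilon+\Lambda\kappa)\,d(\varphi,\rho^n)\le\gamma\,d(\varphi,\rho^n).\tag{11}
$$

In particular $\mathcal FS\subset S$. Taking $\varphi=\rho^{n+1}$ shows that $d(\rho^{n+1},\rho^n)$ decays geometrically, so $\rho^n$ converges to some $\varphi^*\in S$. Letting $n\to\infty$ in (11) gives

$$d(\mathcal F\varphi,\varphi^*)\le\gamma\,d(\varphi,\varphi^*)\qquad(\varphi\in S).$$

With $\varphi=\varphi^*$, this says that $\mathcal F\varphi^*=\varphi^*$. Iterating it and using (3) proves (a).

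**Proof of (b).** Let $\psi$ be any state, let $\psi^n=\mathcal F^n\psi$, and put

$$\Delta=\sup_z\,\limsup_{n\to\infty}\|\psi^n_z-\varphi^*_z\|_1\le2 .$$

Fix $z$, and write $G_n=F_{\psi^n,z}$ and $P_n=L_{G_{n-1}}\cdots L_{G_0}$.

By Lemma 1 and (3), $\|P_nu\|_1\to0$ for every $u\in C^1$ of mean zero. Such $u$ are dense among the mean-zero functions in $L^1$, and $P_n$ does not increase $L^1$ norms. The conclusion therefore extends to $u=\psi_z-1$:

$$\|\psi_z^n-P_n1\|_1\to0 .$$

Since $P_n1\in\mathcal K$, inequality (8) shows that $x_n=N(\varphi_z^*-P_n1)$ satisfies

$$x_{n+1}\le(1-\varepsilon)x_n+\Lambda\|F_{\varphi^*,z}-G_n\|_{C^2}.$$

By (9) and the reverse Fatou lemma, with dominating function $2|W(z,\cdot)|$, the last term has $\limsup$ at most $\Lambda\kappa\Delta$. Hence

$$\limsup_n\|\psi^n_z-\varphi_z^*\|_1\le\limsup_nx_n\le\frac{\Lambda\kappa\Delta}{\varepsilon}\le\frac\Delta2 .$$

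Taking the supremum over $z$ gives $\Delta=0$.

**Proof of (c).** Let $y_n=N(\rho^n_z-\rho^n_{\bar z})$. Then $y_0=0$, and (8) and (10) give

$$y_{n+1}\le(1-\varepsilon)y_n+b,\qquad b=\Lambda|\alpha|H\|W(z,\cdot)-W(\bar z,\cdot)\|_1 .$$

So $y_n\le b/\varepsilon$ for all $n$. Let $n\to\infty$ and use (3), noting that $2ae^a\Lambda/\varepsilon=16a^4e^{3a}$.

**Proof of (d).** Fix $z$. Put $\rho=\varphi_z^*$, $L=L_{F_{\varphi^*,z}}$ and $u_n=L^n1\in\mathcal K$. Since $L\rho=\rho$, Lemma 1 gives $u_n\to\rho$ in $C^1$. In particular $e^{-a}\le\rho\le e^a$.

By (1), $u_{n+1}''=L(q^2u_n'')+r_n$, where $r_n=L(3qq'u_n'+(qq')'u_n)$ converges uniformly. Also, $|v|\le t\rho$ implies $|L(q^2v)|\le\lambda^2t\rho$. So the number

$$\ell=\limsup_{m,n\to\infty}\big\|(u_m''-u_n'')/\rho\big\|_\infty,$$

which is finite because $u_n\in\mathcal K$, satisfies $\ell\le\lambda^2\ell$. Thus $\ell=0$, so $u_n\to\rho$ in $C^2$ and $\rho\in\mathcal K$. ∎

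## 4. Proof of Theorem A

Take

$$
\alpha_0=\frac{\varepsilon}{2\Lambda\,(1+H\|W\|_{\infty,1})},
$$

so that Theorem B applies whenever $|\alpha|<\alpha_0$. Set

$$
M_1=1+a,\qquad M_2=1+4a^2,\qquad M=1+16a^4e^{3a}\alpha_0H\operatorname{var}_{p,L^1}(W).
$$

Integrating the bounds in (d) gives $1+|\varphi_z^*|_{BV^i}\le M_i$ for $i=1,2$. Since $|u|_{BV^1}\le\|u\|_{C^1}$, part (c) gives $1+\operatorname{var}_{p,BV^1}(\varphi^*)\le M$. So $\varphi^*$ belongs to $\mathcal A_{\mathbf M}$ itself, which proves (i). This is the only place where the variation of $W$ is used.

Uniqueness among absolutely continuous measures is part (b). This class contains every measure in the weak-norm closure of $\mathcal A_{\mathbf M}$, because the densities in $\mathcal A_{\mathbf M}$ are bounded by $M_1$ and this bound passes to weak limits.

Finally, part (a) gives the stability estimate in (ii) for every $\delta>0$, with $K=4ae^a\delta$ and $c=-\log(1-\varepsilon/2)$. ∎
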